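# The supertask degrees are not dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins and Lewis found incomparable semi-decidable sets of reals between $0$ and the supertask jump $0^\nabla$, and asked whether the Sacks Density Theorem holds for the supertask degrees of sets of reals. It does not. There are semi-decidable sets $A<_\infty B<_\infty 0^\nabla$ with no set of reals strictly between them, and there is a set of reals of minimal degree. Nevertheless, Post's problem has a positive solution below every nonzero eventually decidable degree. It follows that the iterated jump $0^{\nabla^\alpha}$, for $\alpha\le\zeta$, bounds a minimal degree exactly when $\alpha=\zeta$.

For infinite time Turing machines, the answer to Post's problem depends on which oracles are admitted. By the main theorem of [HamLew02], no real lies strictly between $0$ and $0^\nabla$, although two incomparable semi-decidable sets of reals do. That paper asks whether the degrees of sets of reals are dense, and the question is raised again in [Ham04]. We answer it here, and we extend the positive solution from $0^\nabla$ to all undecidable eventually decidable sets.

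**Main Theorem.** *The following hold in the supertask degrees of sets of reals.*

1. *There are semi-decidable sets $0<_\infty A<_\infty B<_\infty 0^\nabla$ such that every set of reals strictly below $B$ is computable from $A$.*
2. *There is a set of minimal degree below $0^{\nabla^\zeta}$, the largest accidentally writable degree.*
3. *Every undecidable, eventually decidable set computes a uniformly semi-decidable sequence of countable sets, none of which is computable from the join of the others.*

The third statement covers every undecidable semi-decidable set, so the set $A$ in the first statement cannot be made decidable. It also covers every undecidable set below some $0^{\nabla^\alpha}$ with $\alpha<\zeta$, so the ordinal $\zeta$ in the second statement is optimal. Its instance at $0^\nabla$ gives the positive half of the Hamkins–Lewis theorem, by a construction without injury. We also show that the semi-decidable degrees have an undecidable theory.

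Three earlier results are close to ours. Welch [Wel99] constructed degrees that are minimal among the degrees of *reals*, whereas ours is minimal among all sets of reals. Welch also studied the coarser reducibility that allows a real parameter, whose structure depends on the ambient set theory (see [Wel14]). We use the parameter-free reducibility of [HamLew02] and work in ZFC. Finally, Carl, Schlicht and Welch [CSW] found semi-decidable singletons that are undecidable. Our set $B$ is a special singleton of this kind, and our minimal degree is also the degree of a singleton.

## §1 The machines and their ordinals

We use the machines and notation of [HamLew00, HamLew02]. Thus $\mathbb R=2^\omega$, and $\lambda^x,\zeta^x,\Sigma^x$ are the suprema of the ordinals writable, eventually writable and accidentally writable from $x$. The ordinal coded by $w$ is $|w|$. The *default run* of an oracle program is its run with empty oracle. A run *loops* between limit ordinals $\alpha<\beta$ if its snapshots at these times agree and every cell holding $0$ at $\alpha$ holds $0$ until $\beta$. Such a run repeats this segment forever. We regard a halted machine as keeping its tape unchanged.

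We need the following results of Welch [Wel00a, Wel00b, Wel09]. For the third, see also the Longest Computation Lemma of [HamLew02].

- **(W1)** The reals writable, eventually writable and accidentally writable from $x$ are, respectively, those of the models $L_{\lambda^x}[x]\prec_{\Sigma_1}L_{\zeta^x}[x]\prec_{\Sigma_2}L_{\Sigma^x}[x]$. The first two models are admissible. All three are unions of admissible sets and satisfy that every set is countable.
- **(W2)** A halting run on $x$ has length less than $\lambda^x$, and a code for the whole run is uniformly computable from $x$.
- **(W3)** There is a universal program whose run on $x$ loops between $\zeta^x$ and $\Sigma^x$ and has no other loop ending by time $\Sigma^x$.

That a cell is $0$ from a given time on is a $\Pi_1$ statement, and that it is $0$ from some time on is $\Sigma_2$. Hence (W1) gives:

- **(W4)** If the input, and a real listing the (countable) oracle, belong to $L_{\zeta^x}[x]$, then the run either halts and belongs to $L_{\zeta^x}[x]$, or loops between $\zeta^x$ and $\Sigma^x$.

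A machine can *search* through the reals accidentally writable from its input for one with a given decidable property. In particular, the truth of a $\Sigma_1$ statement about $x$ in $L_{\Sigma^x}[x]$ is semi-decidable.

Statements about the first $|w|$ steps of a run are $\Delta^1_1(w)$, and the machines compute hyperjumps. They can therefore use the following classical facts uniformly in a real $d$ (see [Sac, Kec]).

- Category quantifiers preserve $\Delta^1_1(d)$. The hyperjump of $d$ decides whether a $\Delta^1_1(d)$ set is nonempty, uncountable or comeager.
- A nonempty $\Sigma^1_1(d)$ set has a member $y$ recursive in the hyperjump of $d$ with $\omega_1^{y\oplus d}=\omega_1^d$. This is Gandy's basis theorem.
- A $\Delta^1_1(d)$ set with a member outside $\Delta^1_1(d)$ contains the branches of a perfect tree arithmetical in the hyperjump of $d$.
- Call a real *$d$-generic* if it lies in every comeager $\Delta^1_1(d)$ set. The hyperjump of $d$ lists dense sets of strings such that every real meeting all of them is $d$-generic.

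Our first three lemmas adapt familiar arguments. The first is a form of Novikov–Kondô–Addison uniformization.

**Selection Lemma 1.1.** *Let $R(s,y)$ be decidable. There is a program which, given $s$ and any $y$ with $R(s,y)$, outputs a real $y^*$ with $R(s,y^*)$ that depends only on $s$.*

**Proof.** The codes of accepting runs on inputs of the form $s\oplus y$ form a $\Pi^1_1(s)$ set. Let $S_\theta$ be its Shoenfield tree on $2\times\theta$. From one solution $y$ we compute such a code, and hence a code for some $\theta$ with $S_\theta$ ill-founded. Using well-foundedness tests, we find the least such $\theta$ and the leftmost branch of $S_\theta$. This branch depends only on $s$, and we read $y^*$ from it. ∎

The argument for the first half of the next lemma is known from work on Cohen reals; see [Wel99, CosHam, CarSch].

**Category Lemma 1.2.** *For each $x$ and comeager many $y$, every halting run on $x\oplus y$ halts before $\lambda^x$. The assertion that $p$ halts on $x\oplus y$ for comeager many $y$ is semi-decidable in $p,x$. When it holds, we can uniformly compute a code for one ordinal that bounds the halting time for comeager many $y$.*

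**Proof.** Say that a string $\sigma$ *forces* a statement if the statement holds for comeager many $y\supset\sigma$. Consider the statements "cell $i$ is $0$ throughout $[\alpha,\beta)$" and "the run halts before $\beta$". Forcing them is decidable from $x$ and codes for the ordinals, and is uniformly $\Delta_1$ over the models in (W1). For comeager many $y$, each such statement with $\beta\le\Sigma^x$ is true just when an initial segment of $y$ forces it. Fix such a $y$.

Suppose the run does not halt before $\Sigma^x$. If a cell is $0$ at $\zeta^x$, some $\sigma\subset y$ forces it to be $0$ on a tail of $\zeta^x$, and by $\Sigma_1$-elementarity it remains $0$ until $\Sigma^x$. If it is $0$ at $\Sigma^x$, some $\sigma\subset y$ forces it to be $0$ on a tail of $\Sigma^x$, and by $\Sigma_2$-elementarity on a tail of $\zeta^x$. So the run loops. If instead the run halts before $\Sigma^x$, some $\sigma\subset y$ forces a bound below $\Sigma^x$, and a search finds an $x$-writable bound forced by $\sigma$.

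For the remaining assertions, search for each $\sigma$ for an extension forcing some bound on the halting time. All the searches succeed just when $p$ halts for comeager many $y$. The sum of the bounds is then as required. ∎

The third lemma is the coding used in Friedberg's jump inversion theorem.

**Masking Lemma 1.3.** *There is a total computable function $M$ such that $M(d,\rho)$ is always $d$-generic, the range of each $M(d,\cdot)$ is nowhere dense, and a total computable function recovers $\rho$ from $d$ and $M(d,\rho)$.*

**Proof.** Compute dense sets $D_n$ that ensure $d$-genericity. Starting with the empty string, let $\sigma_{n+1}$ be the first extension of $\sigma_n{}^\frown\rho(n)^\frown0$ in $D_n$, and put $M(d,\rho)=\bigcup_n\sigma_n$. The range is compact, and none of its members extends $\sigma_n{}^\frown\rho(n)^\frown1$. To decode $y$, repeat the recursion, reading $\rho(n)$ from position $|\sigma_n|$ of $y$. ∎

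By (W3), the codes for $\Sigma$ form a decidable set. Let $r$ be the code picked out by the Selection Lemma. Then $\{r\}$ is decidable. The *search for $r$* is the program that searches for a code for $\Sigma$ and converts it to $r$. Put
$$N=\{u:\Sigma^u=\Sigma\}.$$

**Lemma 1.4.** *The search for $r$ halts exactly on the inputs outside $N$. A real $u$ is in $N$ just when every run on $u$ halts or loops by time $\Sigma$, and in this case $\zeta^u=\zeta$. The set $N$ is comeager, is $\Delta^1_1$ in any code for $\Sigma$, and contains every real writable from one of its members.*

**Proof.** A code for $\Sigma$ is accidentally writable from $u$ just when $\Sigma^u>\Sigma$. This gives the first and last assertions. If $u\notin N$, a machine can write $r$ and count through it, halting after time $\Sigma$. Together with (W4), this gives the second characterization and hence the definability of $N$. Together with the Category Lemma, it shows that $N$ is comeager. Finally, if $u\in N$, the universal run on $0$ loops between $\zeta^u$ and $\Sigma$ by (W4), so $\zeta^u=\zeta$ by (W3). ∎

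## §2 A negative solution to the density problem for supertasks

We use reals that reveal $r$ to an unbounded search but look generic to every total program. Write $y\trianglelefteq x$ if $y=F(x)$ for some computable function $F$ that is total on $\mathbb R$. Fix a code $\ell$ for $\lambda$ that is writable from $0^\nabla$. It is eventually writable, and also writable from $r$.

Call $z$ *masked* if it is $\ell$-generic, it is writable from $r$, and $r\trianglelefteq\ell\oplus z$. For example, $M(\ell,r)$ is masked.

**Lemma 2.1.** *Let $z$ be masked.*

1. *If $z\trianglelefteq x$, then $x$ is not accidentally writable from any member of $N$. In particular, $x\notin N$.*
2. *A program that halts on a comeager set halts on $z$ before $\lambda$, and every real appearing in this run is $\trianglelefteq z$. If its output is $0$ on a comeager set, then its output on $z$ is $0$.*
3. *The set $\{y:y\trianglelefteq z\}$ has an enumeration writable from $r$.*
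4. *The set $\{z\}$ is semi-decidable, undecidable, and computable from $0^\nabla$.*

**Proof.** The reals accidentally writable from $u$ include $\ell$ and are closed under joins and total computable functions. If they include $x$, they therefore include $r$, and $u\notin N$. This proves (1).

In (2), the Category Lemma shows that the program halts before $\lambda$ on a comeager set. This set is $\Delta^1_1(\ell)$, so it contains $z$. The same reasoning applies to the output. A real appearing at a writable time is $\trianglelefteq z$, because running a program for a fixed writable time is a total operation. Thus the reals $\trianglelefteq z$ are exactly the outputs of runs on $z$ that halt before $\lambda$, which gives (3).

To semi-decide $\{z\}$, search for $r$, write $z$, and compare it with the input. The set is undecidable by (2). To decide it from $0^\nabla$, fix a total $F$ with $F(\ell\oplus z)=r$. Reject $u$ if $F(\ell\oplus u)\ne r$, and otherwise write $z$ and compare. ∎

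**Comparison Lemma 2.2.** *Suppose that $z$ is masked and that every member of $D$ lies $\trianglelefteq$-above some masked real. Then $\{z\}\le_\infty D$ if and only if some member of $D$ is $\trianglelefteq z$.*

**Proof.** Suppose $F(z)\in D$, where $F$ is total. On input $u$, reject if $F(u)\notin D$. Otherwise $u\notin N$, so we can find $r$ and compare $u$ with $z$.

Conversely, suppose $p$ decides $\{z\}$ from $D$. On inputs in $N$, the default run of $p$ queries no member of $D$, so it is the true run and outputs $0$. By Lemma 2.1(2), the default run on $z$ also outputs $0$, and its queries are all $\trianglelefteq z$. Since this output is wrong, one of the queries belongs to $D$. ∎

**Interval Theorem 2.3.** *Let $z_1,\dots,z_n$, where $n\ge1$, be masked and pairwise $\trianglelefteq$-incomparable, and put*
$$B=\{z_1,\dots,z_n\},\qquad A=\{z_i\oplus y: 1\le i\le n,\ y\ntrianglelefteq z_i\}.$$
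*These sets are semi-decidable, and $0<_\infty A<_\infty B<_\infty0^\nabla$. For $I\subseteq\{1,\dots,n\}$ let $B_I=\{z_i:i\in I\}$. Then:*

1. *$\{z_j\}\le_\infty A\oplus B_I$ if and only if $j\in I$.*
2. *If $C\le_\infty B$ is any set of reals and $I=\{i:\{z_i\}\le_\infty C\}$, then $C\le_\infty A\oplus B_I$.*

*Consequently, the degrees from $A$ to $B$ form the Boolean algebra with $n$ atoms.*

**Proof.** Members of $A$ and $B$ lie outside $N$, and by Lemma 2.1(3) both sets are decidable from $r$. So both are semi-decidable. Also $A\le_\infty B$, since the search for $r$ on $u\oplus y$ must succeed once the oracle confirms $u\in B$. We have $B\le_\infty0^\nabla$ by Lemma 2.1(4). This reduction is strict, since no run on input $0$ queries a member of $B$, and so $B$ writes only writable reals. The section of $A$ at $u$ is cocountable if $u\in B$ and empty otherwise. If $A$ were decidable, the Category Lemma would therefore make $B$, and hence each $\{z_i\}$, decidable.

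No member $z_i\oplus y$ of $A$ is $\trianglelefteq z_j$, since this would imply $i=j$ and $y\trianglelefteq z_i$. Statement (1) now follows from the Comparison Lemma, and it implies $A<_\infty B$.

For (2), let $p$ compute $C$ from $B$. Given $x$, we use $A\oplus B_I$ to run $p$ on $x$ with the oracle
$$B^x=B_I\cup\{u:u\oplus x\in A\}\subseteq B.$$
We claim that the output is $C(x)$. This is clear if $B^x=B$. Otherwise, choose $z_i\notin B^x$. Then $i\notin I$, and $x=F(z_i)$ for some total computable $F$.

For $u\in N$, the default run of $p$ on $F(u)$ is the true run, so it halts. By Lemma 2.1(2), the default run on $x$ halts and all its queries are $\trianglelefteq z_i$. In particular, it queries no $z_j$ with $j\ne i$. The run with oracle $B^x$ is therefore the default run.

Suppose its output differed from $C(x)$. Then we could decide $\{z_i\}$ from $C$ by running two processes in parallel on input $u$. The first searches for $r$ and compares $u$ with $z_i$. The second rejects if the default run on $F(u)$ halts with output $C(F(u))$. Neither process errs, the first halts outside $N$, and the second halts on $N$. This contradicts $i\notin I$. ∎

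The case $n=1$ proves statement 1 of the Main Theorem: if $C<_\infty B$, then $I$ is empty and $C\le_\infty A$. Notice that this $B$ is not the join of two smaller degrees, so the Sacks Splitting Theorem fails as well.

**Undecidability Corollary 2.4.** *Every collection of supertask degrees that includes the semi-decidable degrees below $0^\nabla$ has an undecidable first-order theory as a partial order.*

**Proof.** In the Interval Theorem, the degrees of the $\{z_i\}$ are exactly the minimal ones among those below $B$ and not below $A$. They are thus uniformly definable from two parameters.

Let $g_0=M(\ell,r)$ and $g_{k+1}=M(\ell\oplus g_0\oplus\dots\oplus g_k,0)$. For $J\subseteq\{1,\dots,n\}$ put $z_J=g_0\oplus\bigoplus_{k\in J}g_k$. By the Kuratowski–Ulam theorem each $z_J$ is $\ell$-generic, and hence masked. If $k\in\{1,\dots,n\}\setminus J$, genericity also prevents $g_k$ from being the output of a run on $z_J$ shorter than $\lambda$. Thus $z_J\trianglelefteq z_{J'}$ just when $J\subseteq J'$. By the Comparison Lemma, this is equivalent to $\{z_{J'}\}\le_\infty\{z_J\}$.

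Given a graph on $\{1,\dots,n\}$, represent its vertices by the degrees of the sets $\{z_{\{i\}}\}$, and its edges by those of the corresponding sets $\{z_{\{i,j\}}\}$. Each family is definable from two parameters, and distinct vertices are adjacent just when they bound a common edge. So one scheme interprets every finite graph with parameters. The theory of finite graphs is hereditarily undecidable [Lav]. ∎

## §3 A minimal degree below the last accidentally writable degree

To obtain a minimal degree we need a real $z$ such that any program total relative to $z$ is also total, on $N$, relative to the neighbors of $z$ in a set with semi-decidable complement. We first find a suitable closed subset of Baire space, and then transfer it to the machines.

The first step is essentially due to Harrington. His construction for a fixed recursive ordinal is presented by Gerdes [Ger]. We need all recursive ordinals at once, so we include a proof, which runs his tower of trees along an ill-founded order.

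**Lemma 3.1** (after Harrington). *For each real $X$ there is an $X$-recursive tree $U\subseteq\omega^{<\omega}$ such that $[U]$ is nonempty, has no $\Delta^1_1(X)$ member, and meets every $\Delta^1_1(X)$ set in a relatively clopen set.*

**Proof.** In this proof recursiveness and jumps are the ordinary Turing notions, relative to $X$. By the usual overspill argument [Har], there is an ill-founded recursive linear order $\prec$ on $\omega$ whose well-founded part has type $\omega_1^X$ and which carries a jump hierarchy
$$H_a=\{\langle b,k\rangle:b\prec a,\ k\in H_b'\}.$$
We may assume that it has a least element $o$ and a total recursive successor function $a\mapsto a^+$, and that $\langle b,k\rangle\ge b$.

For a finite or infinite sequence $\rho$ of natural numbers, define $G_a(\rho)$ as follows. Copy the first $a$ digits of $\rho$. For each further digit $\rho(a+j)$, append that digit, and then pass to the first extension, if there is one, that makes the $j$th machine halt when joined with $H_a$. For infinite $f$, the function $g=G_a(f)$ is 1-generic over $H_a$, and uniformly
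$$f\le_T g\oplus H_a',\qquad (g\oplus H_a)'\le_T f\oplus H_a'.$$

We define sets of strings $T_a$, uniformly recursive in $H_a$. Call a sequence *$a$-good* if all its finite initial segments are in $T_a$. Let $R_a$ be the tree of initial segments of the strings $G_a(\rho)$ with $\rho$ $a^+$-good. Since $H_a'$ can decode $\rho$, this tree is recursive in $H_a'$. Let $R_{a,s}$ be trees approximating it in the limit, with $R_{a,s}$ computed from $H_a{\restriction}s$.

For $a^+$-good $\rho$, put $g=G_a(\rho)$ and define $\theta_a(\rho)$, of the same length as $\rho$. Its first $a$ digits are those of $\rho$. Its $m$th digit for $m\ge a$ is $\langle g(m),s_m\rangle$, where $s_m$ is the least $s>m$ with $g{\restriction}(m+1)\in R_{a,s}$. Any string of length $n>a$ can be read in this format. Put it in $S_a$ if each of its entries $s_m<n$ satisfies the definition just given. This test uses only $H_a{\restriction}n$.

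Now, for $\sigma$ of length $n$, let $b$ be the $\prec$-least number with $b<n$ and $a\preceq b$. Put $\sigma\in T_a$ if $\sigma\in S_b$, or if there is no such $b$. Since $H_b{\restriction}n=H_a{\restriction}n$, this is recursive in $H_a$. The approximations can be taken total whatever index is supplied for the sets $T_a$, so the recursion theorem justifies the definition. We have:

- (a) $T_a$ and $T_c$ agree on strings of length $n$ if no number below $n$ lies in the $\prec$-interval $[a,c)$.
- (b) $\theta_a$ takes $a^+$-good strings to $a$-good strings. For initial segments longer than $a$ this is the definition of $S_a$, and for the others it follows from (a).
- (c) Every $a$-good function is $\theta_a(f)$ for an $a^+$-good $f$, uniformly recursive in it and $H_a'$. Indeed, all its entries $s_m$ are correct, so each initial segment of its $g$ lies in infinitely many $R_{a,s}$. Hence $g\in[R_a]$, and we decode $f$ from $g$.

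For a $c$-good string $\rho$ of length $n$, obtain $\Theta_{a,c}(\rho)$ by applying the maps $\theta_b$, for $b<n$ in $[a,c)$, in $\prec$-descending order. We allow $c=\infty$, counting every string as $\infty$-good. By (a) and (b), the result is $a$-good. Since $\theta_b$ fixes strings of length at most $b$, the map $\Theta_{a,c}$ respects initial segments and extends to functions. For $c\ne\infty$ it is uniformly recursive in $H_c$. Let $U$ be the tree of $o$-good strings. It has the branch $\Theta_{o,\infty}(0,0,\dots)$.

Given $f\in[U]$, we define $c$-good functions $f_c$ along the well-founded part, with $f_o=f$ and $\Theta_{a,c}(f_c)=f_a$. At successors use (c). At a limit $c$ put $f_c{\restriction}n=f_b{\restriction}n$, where $b\prec c$ is $\prec$-above all the numbers below $n$ that precede $c$. Then $f_c$ is uniformly recursive in $f\oplus H_c$, and so depends continuously on $f$. Since $f_c$ computes a 1-generic over $H_c$, we have $f\not\le_T H_c$. Thus $f\notin\Delta^1_1(X)$.

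Finally, let $J_c(f)$ be the jump hierarchy over $f$. We have $f_a\oplus H_a\equiv_T G_a(f_{a^+})\oplus H_a$, so uniformly $(f_a\oplus H_a)'\le_T f_{a^+}\oplus H_{a^+}$. Effective transfinite recursion, using the maps $\Theta_{a,c}$, gives $J_c(f)\le_T f_c\oplus H_c$ uniformly. Each digit of $J_c(f)$ is therefore continuous on $[U]$. Membership in any given $\Delta^1_1(X)$ set is such a digit. ∎

We apply this to a particular $X$. List the cells holding $1$ at time $\zeta$ in the universal run on $0$, each infinitely often. Starting at $\zeta$, wait for each in turn to hold $1$ again. At the supremum of these times the run has looped, so the supremum is $\Sigma$. Combining this cofinal sequence with $<_L$-least enumerations, we obtain a bijection $\pi:\omega\to\Sigma$ that is $\Sigma_1$ over $L_\Sigma$ in the parameter $\zeta$. Let $X$ be the code for $\Sigma$ induced by $\pi$. It is writable from $r$. Fix $U$ as in Lemma 3.1.

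**Transfer Lemma 3.2.** *There is a set $P$ with semi-decidable complement such that $K=P\cap N$ is the image of $[U]$ under a $\Delta^1_1(X)$ homeomorphism, and no member of $K$ is writable from another.*

From the parameter $\zeta$ we can gradually describe a copy of $[U]$. Since a machine cannot identify $\zeta$ in time, we let every candidate $a$ try, and we make its demands binding only on those $u$ for which $L_a[u]$ is admissible. We escape the false candidates with Sacks's pointed trees. Thinning perfect trees along the constructible hierarchy goes back to Jensen [Jen].

**Proof.** *Bans and conditions.* A *stage* is a limit of admissible ordinals, and a *site* is a limit of stages. By reflection, $\zeta$ and $\Sigma$ are sites. For a stage $\delta\le\Sigma$, the model $L_\delta$ is closed under hyperjump. It also satisfies that every set is countable, since otherwise there would be $a<b<\Sigma$ with $L_a\prec L_b$, contradicting (W3).

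A site $a$ may at later stages issue *bans*, which are coded Borel sets. A ban $E$ from $a$ *excludes* $u$ if $u\in E$ and $L_a[u]$ is admissible.

A *condition* is a pair $p=(T_p,\beta_p)$, where the *height* $\beta_p<\Sigma$ is a stage but not a site, and $T_p\in L_{\beta_p}$ is a perfect binary tree. A condition $q$ *extends* $p$ if $T_q\subseteq T_p$ and $\beta_q\ge\beta_p$. The extension is *safe at $\delta$* if no ban issued before $\delta$ by a site between $\beta_p$ and $\beta_q$ excludes a branch of $T_q$. It is *safe* if it is safe at $\Sigma$. Safe extension is transitive, and extensions of the same height are safe.

Whatever bans are issued, we can safely *raise* $p$ above any $\gamma$ with $\beta_p\le\gamma<\Sigma$. Let $\beta_q$ be the least stage above $\gamma$, and take a code $w\in L_{\beta_q}$ for $\gamma$. Form $T_q$ by following the digits of $w$ at every second splitting level of $T_p$. Each branch $u$ of $T_q$ computes $w$ from $T_p$, so $L_a[u]$ is inadmissible for every site $a$ between the two heights.

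Number the tape cells of all programs by natural numbers. An extension $q$ of $p$ *lights* cell $i$ if there is a time in $[\beta_p,\beta_q)$ at which that cell holds $1$ for every input in $[T_q]$.

*The construction.* At each stage $\delta$ we do two things.

First, consider each $p$ of height below $\delta$ and each $i$ for which no condition $q(p,i)$ has been chosen. If some extension of $p$ of height below $\delta$ lights $i$ and is safe at $\delta$, choose the $<_L$-least one as $q(p,i)$. Permanently *silence* all sites between the heights of $p$ and $q(p,i)$. Silenced sites issue no more bans, so this extension is safe.

Second, each unsilenced site $a<\delta$ issues its next ban, if that ban is ready. Below we describe the bans of $\zeta$ by a recursion of length $\omega$ that is $\Sigma_1$ in $\zeta$ and the choices $q(p,i)$. Every site $a$ follows the same definition with $a$ in place of $\zeta$. Its next ban is *ready* when $L_\delta$ contains a record of the recursion through that ban, using only choices already made. For $a\ne\zeta$ it does not matter what the definition produces, or whether it produces anything. All unspecified choices are $<_L$-least.

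The questions asked at stage $\delta$ are answered correctly over $L_\delta$, by closure under hyperjump. So the construction is a parameter-free $\Sigma_1$ recursion, absolute between $L_\zeta$ and $L_\Sigma$. Let $u\notin P$ just when $L_{\Sigma^u}[u]$ satisfies that some issued ban excludes $u$. The complement of $P$ is semi-decidable, and for $u\in N$ only the bans issued before $\Sigma$ count.

If $p\in L_\zeta$ and $q(p,i)$ is chosen before $\Sigma$, then by elementarity it is chosen before $\zeta$. Hence $\zeta$ is never silenced.

*Dark and bright cells.* Call $i$ *dark* at $p$ if $q(p,i)$ is not chosen before $\Sigma$. Call it *bright* at $p$ if it is dark at no safe extension of $p$. Safety and darkness are $\Pi_1$, and brightness is $\Pi_2$, so all three are absolute between $L_\zeta$ and $L_\Sigma$. By definition, every condition has a safe extension at which $i$ is dark or bright.

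Let $\zeta'$ be the first stage after $\zeta$. Using an enumeration of $L_\zeta$, we can build in $L_{\zeta'}$ a system of conditions $p_\tau\in L_\zeta$, for $\tau\in2^{<\omega}$, such that:

- $p_\emptyset$ safely extends the full tree with the least possible height;
- $p_{\tau0}$ and $p_{\tau1}$ safely extend $p_\tau$ and have incompatible stems;
- the heights tend to $\zeta$ along every branch of $2^{<\omega}$;
- cell $|\tau|$ is dark or bright at $p_\tau$;
- if $i\le|\tau|$ is bright at $p_{\tau\restriction i}$, then $p_{\tau0}$ and $p_{\tau1}$ light $i$ as extensions of $p_\tau$.

Indeed, at each step we split, apply the finitely many required operations $q(\cdot,i)$, raise, and extend to make the next cell dark or bright.

The fusion of this system is a perfect tree in $L_{\zeta'}$, and no site below $\zeta$ excludes any of its branches. The relation "$v$ is the output of a run on $u$ shorter than $\zeta$" is Borel with countable sections, so it is meager on pairs of branches. Mycielski's construction, carried out in $L_{\zeta'}$, gives a perfect subtree $T^*$ in which no two distinct branches are so related.

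*The bans of $\zeta$.* List $\omega^{<\omega}$ recursively, with each sequence after its initial segments. We treat in turn those $s$ whose proper initial segments all belong to $U$. Membership in $U$ is determined by waiting for finitely many values of $\pi$. When we reach $s$, it has been assigned a binary string $\nu_s$, with $\nu_\emptyset$ empty.

If $s\notin U$, the ban is the basic open set $E_s=[\nu_s]$. If $s\in U$, we form a condition $p^s$ as follows.

1. Start with $(T^*,\zeta')$ if $s$ is empty. Otherwise start with the condition of the parent of $s$, restricted to $\nu_s$.
2. Restrict to the branches lying on one $T_{p_\tau}$ with $|\tau|=|s|$, choosing $\tau$ so that this relatively clopen set is nonempty.
3. Raise the condition above $\pi(|s|)$.
4. For each $i<|s|$ that is bright at $p_{\tau\restriction i}$, replace the current condition $p$ by $q(p,i)$, waiting until it is chosen.

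Choose pairwise incompatible nodes $\nu_{s^\frown k}$ of $T_{p^s}$, for $k\in\omega$, properly extending $\nu_s$. The ban is
$$E_s=[\nu_s]\setminus\Big([T_{p^s}]\cap\bigcup_k[\nu_{s^\frown k}]\Big).$$

All conditions met here safely extend $(T^*,\zeta')$. Their branches also avoid every earlier ban $E_t$ of $\zeta$, since $t$ is either an ancestor of $s$ or incompatible with $s$. Thus:

> (†) Up to and including the stage at which $E_s$ is issued, every condition met from step 2 onward is, at that stage, a safe extension of each $p_{\tau\restriction i}$.

It follows that every wait in step 4 ends before $\Sigma$. Otherwise $\zeta$ would issue no further bans, and the current condition would be a safe extension of $p_{\tau\restriction i}$ at which $i$ is dark. So all the bans $E_s$ are issued before $\Sigma$.

*Verification.* The reals avoiding all the $E_s$ are exactly the reals $u_f=\bigcup_n\nu_{f\restriction n}$ for $f\in[U]$. The map $f\mapsto u_f$ is a homeomorphism onto its range. The map $s\mapsto\nu_s$ is definable over $L_\Sigma$, hence $\Delta^1_1(X)$. In particular no $u_f$ is $\Delta^1_1(X)$, so none lies in $L_\Sigma$.

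If $u\in P\cap N$, then $L_\zeta[u]$ is admissible by Lemma 1.4, so $u$ is some $u_f$. Conversely, fix $u=u_f$. It lies on every $T_{p^{f\restriction n}}$, and these conditions safely extend $(T^*,\zeta')$ and have heights cofinal in $\Sigma$. So no ban issued before $\Sigma$ excludes $u$. It remains to prove $u\in N$.

Fix a cell $i$, and take $\tau$ of length $i$ with $u\in[T_{p_\tau}]$. If $i$ is bright at $p_\tau$, then on input $u$ the cell holds $1$ cofinally often below $\zeta$, by the fusion, and cofinally often below $\Sigma$, by steps 3 and 4.

Suppose $i$ is dark at $p_\tau$. We claim that the cell holds $0$ throughout $[\beta_{p_\tau},\Sigma)$. Suppose it holds $1$ at a time $t$ in this interval. Take $s\subset f$ longer than $i$ with $\beta_{p^s}>t$. The branches of $T_{p^s}$ on which the cell holds $1$ at time $t$ form a set that is $\Delta^1_1$ in a real of $L_{\beta_{p^s}}$. This set contains $u\notin L_\Sigma$, so it contains the branches of a perfect tree $T\in L_{\beta_{p^s}}$. The extension $(T,\beta_{p^s})$ of $p_\tau$ lights $i$, and by (†) it is safe at the stage when $E_s$ is issued. Then $q(p_\tau,i)$ is chosen by that stage, contrary to darkness.

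Every run on $u$ that has not halted before $\Sigma$ therefore loops between $\zeta$ and $\Sigma$, and so $u\in N$. Finally, $\lambda^u<\zeta$ for $u\in K$, so the choice of $T^*$ ensures that no member of $K$ is writable from another. ∎

**Minimal Degree Theorem 3.3.** *There is a real $z$, writable from $0^{\nabla^\zeta}$, such that $\{z\}$ has minimal degree among all sets of reals.*

**Proof.** By Gandy's basis theorem, choose $z\in K$ recursive in the hyperjump of $X$, with $\omega_1^{z\oplus X}=\omega_1^X$. Then $z$ is writable from $r$. Since $0^{\nabla^\zeta}$ writes a code for $\Sigma$ [HamLew02], it writes $r$ and $z$.

If $z$ belongs to a $\Pi^1_1(X)$ set, it belongs to a constituent of rank below $\omega_1^X$, and this constituent is $\Delta^1_1(X)$. The last two lemmas therefore give:

> (∗) Every $\Pi^1_1(X)$ property of $z$ holds throughout some neighborhood of $z$ in $K$.

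Each such neighborhood is uncountable, since $z\notin\Delta^1_1(X)$. A program accepting $z$ does so before $\Sigma$, and so by (∗) it accepts other reals. Thus $\{z\}$ is undecidable.

Suppose that $p$ computes $C$ from $\{z\}$. We first show that the default run of $p$ halts on every $x\in N$. If such a run does not halt, it must query $z$, and it does so before $\Sigma$ because it has looped by then. Hence $z$ has the following $\Pi^1_1(X)$ property of $u$: on every $x\in N$, the default run halts or queries $u$ before time $\Sigma$. By (∗), uncountably many $u$ have this property. A run makes only countably many queries before $\Sigma$, so it must halt.

The true run on $x\in N$ also halts before $\Sigma$. Either it is the default run, or $z$ is writable from $x$ and (W4) applies.

*Case 1: $\varphi_p^\emptyset(x)\ne C(x)$ for some $x=\varphi_q(z)$ writable from $z$.* By (∗), fix $\sigma\subset z$ such that $q$ halts throughout $K\cap[\sigma]$. We decide $\{z\}$ from $C$ by running three processes in parallel on input $u$.

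- Search for $r$, write $z$, and compare it with $u$.
- Reject on discovering that $u\notin P\cap[\sigma]$.
- Compute the default run of $p$ on $\varphi_q(u)$. Reject if its output is $C(\varphi_q(u))$. Otherwise, accept once each of its queries other than $u$ has been found to lie outside $P$.

No process errs. In particular, if the third accepts, then the default run was wrong and so queried $z$. Since $z\in P$, this forces $u=z$. One of the first two processes halts unless $u\in K\cap[\sigma]$. In that case the default run in the third process halts, and its queries are writable from $u$. They lie in $N$, and those other than $u$ lie outside $K$, hence outside $P$. So the third process halts, and $\{z\}\le_\infty C$.

*Case 2: otherwise.* Then $\varphi_p^\emptyset(x)=C(x)$ for all $x\in N$. For if not, we could search from $z$ for a code $w$ such that on some input the default and true runs halt before $|w|$ with different outputs. These inputs form a $\Delta^1_1(z\oplus w)$ set, so one of them would be writable from $z$, putting us in Case 1.

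By (∗), fix $\sigma\subset z$ such that for all $u\in K\cap[\sigma]$ and all $x\in N$, the computation $\varphi_p^{\{u\}}(x)$ halts before $\Sigma$ with output $\varphi_p^\emptyset(x)$. We decide $C$ by running two processes on input $x$.

- Search for $r$, write $z$, and compute $\varphi_p^{\{z\}}(x)$.
- Compute the default run on $x$. For each of its queries $u$, wait until either $u$ is found outside $P\cap[\sigma]$ or $\varphi_p^{\{u\}}(x)$ halts with the default output. Then give the default output.

The second process is correct if $z$ is not queried. If $z$ is queried, the process has checked its answer against the true run. The first process halts outside $N$. The second halts on $N$, since there the queries belong to $N$. Thus $C$ is decidable. ∎

This proves statement 2 of the Main Theorem.

## §4 A positive solution below every nonzero eventually decidable degree

A set $B$ is *eventually decidable* if some program, on each input $x$, runs forever and from some time on keeps $B(x)$ in its first output cell. Semi-decidable sets are eventually decidable. So are sets computable from an eventually writable real, since we can restart the computation whenever the approximation to that real changes.

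We first reduce to the semi-decidable case. The opening step follows the argument of Miller and Martin [MilMar] that nonzero Turing degrees below $0'$ are hyperimmune.

**Reduction Lemma 4.1.** *Every undecidable, eventually decidable set $B$ computes an undecidable semi-decidable set.*

**Proof.** Let $g(\alpha,x)$ be the guess for $B(x)$ at time $\alpha$. Call $a=x\oplus w$ *wrong* if $w$ codes an ordinal and $g(|w|,x)\ne B(x)$. Let $k(a)$ be the result of searching for a code of an ordinal $\alpha>|w|$ with $g(\alpha,x)\ne g(|w|,x)$. By (W4) the guess is correct from time $\zeta^a$ on, so $k(a)$ is defined when $a$ is wrong.

No total computable function $f$ producing ordinal codes satisfies $|f(a)|\ge|k(a)|$ for all wrong $a$. Otherwise, given $x$, we could search for $w$ such that the guess is constant on $[\,|w|,|f(x\oplus w)|\,]$. A code for $\zeta^x$ qualifies, and no wrong pair qualifies, so this would decide $B$.

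Let $C$ consist of the reals $a\oplus M(a\oplus k(a),\rho)$ such that $a=x\oplus w$ is wrong and $\rho$ codes an ordinal by which the guessing run on $x$ has looped. With $B$ we can decide whether $a$ is wrong, and if so compute $k(a)$, decode $\rho$, and check the definition. So $C\le_\infty B$. Without $B$, we can wait for $k(a)$, decode and check $\rho$, and read $B(x)$ from the loop. So $C$ is semi-decidable.

Suppose that $p$ decides $C$. Each section of $C$ is nowhere dense. The Category Lemma therefore gives a total computable $f$ such that $p$ rejects $a\oplus y$ before time $|f(a)|$ for comeager many $y$. Choose a wrong $a$ with $|f(a)|<|k(a)|$. Then $p$ rejects $a\oplus y$ for every $(a\oplus k(a))$-generic $y$. But $a\oplus y\in C$ for some such $y$, a contradiction. ∎

**Independence Theorem 4.2.** *If $B$ is semi-decidable and undecidable, there are uniformly semi-decidable countable sets $C_i$, for $i\in\omega$, such that $\bigoplus_iC_i\le_\infty B$ and no $C_i$ is computable from $D_i=\bigoplus_{j\ne i}C_j$.*

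The difficulty is that $B$ may be trivial on the writable reals, or on all the reals of any given countable level of $L$. We therefore look at all reals at every stage, and use the Selection Lemma to make our choices independent of the code for the stage.

**Proof.** Let $t(x)$ be the time at which a fixed program semi-deciding $B$ halts on $x$, with $t(x)=\infty$ for $x\notin B$. For each $e=\langle i,p\rangle$ we have the requirement $\varphi_p^{D_i}\ne C_i$. A run *mentions* $u$ if it queries $\langle j,u\rangle$ for some $j$.

Each requirement acts at most once. A *state* is a real whose $e$th column is blank until $e$ acts. The column then records a code for the stage, a witness, whether the witness was enumerated, and a list of *protected* reals. Write $s_\alpha$ for the state just before stage $\alpha$, taking unions at limits, and $D_i[s]$ for the countable oracle listed by $s$.

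Given a state $s$, a requirement $e=\langle i,p\rangle$ with blank column *requires attention* at $\alpha$ if one of the following holds for runs of $p$ with oracle $D_i[s]$.

- (a) The run on some input has looped by time $\alpha$.
- (b) The set $W_e$ of reals $x\oplus y$ such that $t(x)=\alpha$ and the run on $x\oplus y$ outputs $0$ before time $\alpha$ is uncountable.

All requirements that require attention act together. Those satisfying (a) choose a looping input and protect the reals mentioned by its run. Each remaining $e=\langle i,p\rangle$ chooses $u_e\in W_e$, enumerates it into $C_i$, and protects the reals mentioned by its run. We demand that no $u_e$ be protected by another requirement, now or earlier.

Such a choice exists. Take a perfect subset of each Borel set $W_e$. Each run mentions countably many reals, so by the Kuratowski–Ulam theorem the choices violating the demand are meager in the product of these perfect sets.

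From $s$ and a code for $\alpha$ we can decide which requirements require attention, and by the basis theorem we can find a legal action. Consider the relation "$s'$ results from $s$ by a legal action at the least ordinal, above the stages recorded in $s$, at which something requires attention". It is decidable, since $s'$ contains a code for that ordinal. We always take the action given by the Selection Lemma for this relation. Then $s_\alpha$ depends only on $\alpha$, and it is computable by recursion along any code for $\alpha$.

A real $x\oplus y$ can be enumerated only at stage $t(x)$. Hence the countable sets $C_i$ are uniformly semi-decidable and uniformly computable from $B$. A requirement that acts is satisfied, because its run is preserved and either diverges or gives the wrong answer.

Suppose now that $e=\langle i,p\rangle$ never acts and that $\varphi_p^{D_i}=C_i$. We show that $B$ is decidable. For a countable set of reals $Q$, call $(Q,\alpha)$ *$y$-closed* if for each $x'\in Q$ with $t(x')\ge\alpha$, the run of $p$ on $x'\oplus y$ with oracle $D_i[s_\alpha]$ outputs $0$ before time $\alpha$ and mentions only reals whose first halves lie in $Q$. Let $V$ be the set of $x\oplus y$ from which there is an accidentally writable code for a $y$-closed pair $(Q,\alpha)$ with $x\in Q$ and $t(x)\ge\alpha$. This set is semi-decidable by a search.

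*If $x\in B$, then $x\oplus y\in V$ for only countably many $y$.* Let $(Q,\alpha)$ witness $x\oplus y\in V$, and choose $x'\in Q$ with $\beta=t(x')\ge\alpha$ least. Then $\beta\le t(x)$. No real with first half in $Q$ is enumerated during $[\alpha,\beta)$, so the run on $x'\oplus y$ is unchanged at stage $\beta$. Thus $x'\oplus y$ belongs to the set $W_e$ of that stage. This set is countable, since $e$ does not act, and there are only countably many $\beta\le t(x)$.

*If $x\notin B$, then $x\oplus y\in V$ for every $y$.* Put $v=x\oplus y$, $\alpha=\zeta^v$ and $Q=\mathbb R\cap L_\alpha[v]$. This pair has a code in $L_{\Sigma^v}[v]$, and we show that it is $y$-closed. If a requirement acts before $\Sigma^v$, a search from $v$ finds the stage, so it acts before $\lambda^v$. Therefore
$$s_{\lambda^v}=s_\alpha=s_{\Sigma^v}.$$
This state is in $Q$, being computable from a code for $\lambda^v$. Also, by (W4), every member of $Q\cap B$ enters $B$ before $\alpha$.

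Take $x'\in Q$ with $t(x')\ge\alpha$, so that $x'\notin B$. The run on $x'\oplus y$ with oracle $D_i[s_\alpha]$ cannot loop by time $\Sigma^v$, since otherwise $e$ would act by (a) at that stage. By (W4), it halts before $\alpha$ and mentions only reals in $Q$. None of these is enumerated at or after stage $\alpha$. So this is the true run, and its output is $C_i(x'\oplus y)=0$, as required.

Thus $x\notin B$ just when $x\oplus y\in V$ for comeager many $y$. By the Category Lemma, the complement of $B$ is semi-decidable, a contradiction. ∎

The Reduction Lemma and the Independence Theorem prove statement 3, and this completes the proof of the Main Theorem.

**Corollary 4.3.** *Every countable partial order embeds in the semi-decidable degrees below any undecidable, eventually decidable set. For $\alpha\le\zeta$, there is a minimal degree below $0^{\nabla^\alpha}$ if and only if $\alpha=\zeta$.*

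**Proof.** Take Mostowski's recursive partial order $\sqsubseteq$ that embeds all countable partial orders, and map $i$ to $\bigoplus_{j\sqsubseteq i}C_j$. The second assertion follows from Theorem 3.3 and the fact that $0^{\nabla^\alpha}$ is eventually writable for $\alpha<\zeta$. ∎

Every finite Boolean algebra occurs as an interval of the supertask degrees, and the two-element one occurs as an initial segment. Which other finite lattices occur in either role?
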